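\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\home}{\mathrm{home}}

\title{Simpler Proofs of the Optimal Bounds for\\ Approximate Range Emptiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data structure for \emph{$\eps$-approximate range emptiness} stores $n$
points from $\{0,\dots,U-1\}$ and decides whether a query interval of length
at most $L$ contains one of them. It may err only on empty intervals, and only
with probability $\eps$. Goswami, Gr{\o}nlund, Larsen and Pagh showed that
$n\lg(L^{1-O(\eps)}/\eps)-O(n)$ bits are necessary, and that
$n\lg(L/\eps)$ bits plus a lower order term suffice for constant query time.
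We give simpler proofs of both results. The lower bound takes about half a
page and gives the exponent $1-\eps$. It rests on the observation that a
single query locates a point exactly, with probability $1-\eps$. The upper
bound is an unsorted array of fingerprints addressed by perfect hashing, and
needs neither weak prefix search nor rank and select structures.
\end{abstract}

\section{Introduction}
In the \emph{approximate range emptiness} problem we are given a set $S$ of
$n$ points from $[U]=\{0,\dots,U-1\}$. A query is an interval $I=[a;b]$ of
length $b-a+1\le L$. If $I$ meets $S$, the answer must be \emph{non-empty}.
For every $S$ and every $I$ disjoint from $S$, the answer must be
\emph{empty} with probability at least $1-\eps$ over the random choices of the
construction. We call $\eps$ the \emph{false positive rate}. The case $L=1$ is
approximate membership, the problem solved by Bloom filters~\cite{bloom}.

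Goswami, Gr{\o}nlund, Larsen and Pagh~\cite{gglp} proved that essentially
$\lg(L/\eps)$ bits per point are needed, and that this space can be achieved
with constant query time. Their lower bound is an encoding argument on
well-separated point sets. The decoder finds each point one bit at a time,
using about $2\lg L$ specially chosen intervals, while the encoder repairs the
false positives met along the way. Their upper bound hashes $S$ into a smaller
universe and stores the image in an exact succinct structure. That structure
combines rank and select with the weak prefix search index of Belazzougui,
Boldi, Pagh and Vigna~\cite{bbpv}, which is itself built on monotone minimal
perfect hashing. This suggests the following question:

\begin{question}
How much of this machinery do the two bounds require?
\end{question}

\paragraph{Our Results.}
In Section~\ref{sec:lower} we prove that, for $nL/U\le\eps$, at least
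\[
n\lg\left(\frac{L^{1-\eps}}{\eps}\right)-3n
\]
bits are needed, even when all queries have length exactly $L$. We also cover
$\eps<nL/U$, where the statement of~\cite{gglp} needs a small correction. The
idea is to slide a window of length $L$ to the right across an isolated point
$x$. The answer is forced to be \emph{non-empty} as long as the window contains
$x$, and at the very next position it is \emph{empty} with probability
$1-\eps$. Thus all $\lg L$ low order bits of $x$ are revealed at the risk of
just one false positive. No binary search, encoder or decoder is needed.

In Section~\ref{sec:upper} we obtain constant query time with
$n\lg(L/\eps)+O(n\lg^\delta(2L))$ bits, for any constant $\delta>0$. The idea
here is that the points need not be kept in sorted order. We file each point
under the largest dyadic interval in which it is the first or the last point.
A query then needs to inspect only a constant number of points, and for those
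a fingerprint is enough. The only tools we import are ordinary minimal perfect
hashing, pairwise independent hashing and standard word operations.

We do not revisit the two side results of~\cite{gglp}, on two-sided errors and
on exact range reporting.

\paragraph{Related Work.}
The proofs known to us of the lower bound follow~\cite{gglp}. In particular,
Eslami, Bercea and Dayan~\cite{diva} reuse its encoding argument to extend the
bound to random inputs. Like~\cite{gglp}, we first find the length $L$ block
containing a point, by the argument of Carter et al.~\cite{carter} for
approximate membership. Our proof differs in how it finds the point inside the
block. A step in a similar spirit appears in the lower bound of Naor and
Yogev~\cite{naor} for sliding Bloom filters, where the position of a stream
element is inferred from the time at which the filter stops accepting it.

On the upper bound side, Grafite~\cite{grafite} simplifies the structure
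of~\cite{gglp} and uses $n\lg(L/\eps)+O(n)$ bits, but its query time is
$O(\lg(L/\eps))$. Memento filter~\cite{memento} stores block fingerprints
together with lists of low order bits, which a query has to search. Our
construction borrows several ideas. The fingerprint function is the one
of~\cite{gglp} with different parameters. Splitting a query at a lowest common
ancestor, and finding a trie node by rounding depths, come from Alstrup, Brodal
and Rauhe~\cite{abr}, and Lemma~\ref{lem:round} is a form of the rounding used
in~\cite{bbpv}. Keeping a point at the highest node where it is extreme is
reminiscent of priority search trees~\cite{mccreight}. What we add is the use
of that node as the point's hash key, which removes the need to compute ranks.

\section{Lower Bounds}
\label{sec:lower}
This section proves the space lower bound. Nothing is assumed about the query
time, and $U$ and $L$ need not be powers of two.

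\begin{theorem}
\label{thm:lower}
Let $L\le U/(2n)$ and $0\le\eps<1$. A data structure that stores any $n$
points from $[U]$ in $s$ bits, and answers queries of length exactly $L$ with
false positive rate $\eps$, satisfies
\[
s\;\ge\; n\lg\left(\frac{L^{1-\eps}}{\max\{\eps,\;nL/U\}}\right)-3n .
\]
\end{theorem}

We store a random point set and show that the memory leaves little uncertainty
about each point. We write $H$ for Shannon entropy and use Fano's inequality in
the following form~\cite{cover}. If $X$ has at most $L$ possible values given
$Z$, and some function of $Z$ equals $X$ with probability at least $1-\eps$,
then $H(X\mid Z)\le1+\eps\lg L$.

\paragraph{Input Distribution.}
Let $m=\lfloor U/(nL)\rfloor-1\ge1$. Cut the first $n(m+1)L$ elements of $[U]$
into $n$ \emph{segments}, each made of $m+1$ consecutive \emph{blocks} of
length $L$. Independently for each $i$, draw $X_i$ uniformly from the $mL$
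elements in the first $m$ blocks of segment $i$. The last block of each segment
stays empty. Let $T_i$ be the block containing $X_i$, and let $\M$ be the
memory built for $S=\{X_1,\dots,X_n\}$. The answer to every query is a function
of $\M$.

\begin{lemma}
\label{lem:point}
For every $i$ we have $H(X_i\mid\M)\le\lg(1+\eps m)+1+\eps\lg L$.
\end{lemma}
\begin{proof}
We first locate the block. Query the first $m$ blocks of segment $i$, and let
$N$ be the number that are reported \emph{non-empty}. The block $T_i$ is always
among them, and each of the others is reported with probability at most $\eps$.
By concavity of the logarithm,
\[
H(T_i\mid\M)\le\E[\lg N]\le\lg\E[N]\le\lg(1+\eps m).
\]
Next we locate the point. Given $T_i$ and $\M$, guess that $X_i$ is the
smallest $y\in T_i$ for which $[y+1;y+L]$ is reported \emph{empty}, and guess
arbitrarily if there is no such $y$. All these windows lie inside segment $i$.
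For $y<X_i$ the window contains $X_i$, so it is reported \emph{non-empty}. For
$y=X_i$ the window contains no point of $S$, so it is reported \emph{empty}
with probability at least $1-\eps$, and then the guess is correct. By Fano's
inequality,
\[
H(X_i\mid T_i,\M)\le1+\eps\lg L .
\]
The lemma is the sum of the two bounds.
\end{proof}

\paragraph{Analysis.}
The points have joint entropy $n\lg(mL)$ and $H(\M)\le s$. Hence
\[
n\lg(mL)\;\le\;H(\M)+\sum_{i=1}^nH(X_i\mid\M)
\;\le\;s+n\bigl(\lg(1+\eps m)+1+\eps\lg L\bigr),
\]
which rearranges to
\[
s\;\ge\;n\lg\left(\frac{L^{1-\eps}}{\eps+1/m}\right)-n .
\]
Since $U/(nL)<m+2\le3m$, we have $\eps+1/m\le4\max\{\eps,nL/U\}$. This proves
Theorem~\ref{thm:lower}. \qed

\medskip
The proof also applies if the data structure has free access to a random string
independent of $S$: condition every entropy on that string.

\paragraph{The Range of $\eps$.}
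The bound in~\cite{gglp} is stated for $L\le U/(5n)$ and all $\eps>0$, with
$\eps$ in place of our maximum. Taken literally it cannot hold as $\eps\to0$,
because $n\lg(U/n)+O(n)$ bits store $S$ exactly. (For this reason
\cite{grafite} restricts attention to $\eps\ge nL/U$.) Nothing valid is lost in
Theorem~\ref{thm:lower}. For $\eps<nL/U$ it gives
$n\lg(U/n)-\eps n\lg L-3n$, which is within $\eps n\lg L+O(n)$ of the cost of
exact storage. So wherever a bound $n\lg(L^{1-C\eps}/\eps)-O(n)$ is true, our
theorem implies it with $C+1$ in place of $C$.

\section{Upper Bounds}
\label{sec:upper}
We now turn to the data structure. We work on a word RAM with multiplication,
division and words of $\Omega(\lg(U/\eps))$ bits.

\begin{theorem}
\label{thm:upper}
Fix a constant $\delta>0$. For $0<\eps<1$ and $1\le L\le U$, any $n$ points
from $[U]$ can be stored in
\[
n\lg(L/\eps)+O(n\lg^\delta(2L))
\]
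bits, plus $O(\lg(U/\eps))$ bits for parameters and hash function seeds, so
that a query of length $\ell\le L$ is answered in worst case constant time with
false positive rate at most $\eps\ell/L$.
\end{theorem}

The structure of~\cite{gglp} likewise stores a hash function, which is not
counted in its space bound. Its lower order term is $O(n\lg^\delta(L/\eps))$,
and ours is asymptotically no larger.

At a cost of $O(n)$ bits we may round $L$ up to $2^k$ with $k\ge1$, and we pad
$U$ to a multiple of $L$. Cut $[U]$ into blocks of length $L$, and view each
block as the root of a complete binary tree. A \emph{node} of depth
$t\in\{0,\dots,k\}$ is thus an aligned interval of length $L/2^t$. A point $x$
is \emph{extreme} in a node $v$ if it is the smallest or the largest element of
$S\cap v$. The data structure consists of an array of fingerprints and the
following index, which we construct in Section~\ref{sec:index}.

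\begin{lemma}
\label{lem:index}
There are a constant $K=K(\delta)$, an ordering $x_0,\dots,x_{n-1}$ of $S$, and
an index of $O(nk^\delta+\lg U)$ bits with the following property. Given a node
$v$, the index returns in constant time at most $K$ positions in $[n]$, and
these include the position of every point that is extreme in $v$.
\end{lemma}

\subsection{Fingerprints}
Fix the ordering and the index. Let $r$ be the least power of two with
$r\ge KL/\eps$. Draw $g:[U/L]\to[r]$ from a pairwise independent family with
constant evaluation time and seeds of $O(\lg(U/\eps))$ bits~\cite{dietz}, and
put
\[
h(x)=\bigl(x+g(\lfloor x/L\rfloor)\bigr)\bmod r .
\]
Distinct points in one block never collide, since $r\ge L$. Points in different
blocks collide with probability $1/r$. We store the index, $g$, and the array
$h(x_0),\dots,h(x_{n-1})$. The array takes $n\lg r=n\lg(L/\eps)+O(n)$ bits, so
the space is as claimed.

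A query $I=[a;b]$ is split into at most two disjoint \emph{pieces}, each a
prefix or a suffix of a node. If $a=b$, then $I$ is itself a node. If $a$ and
$b$ lie in different blocks, these blocks are adjacent and we split at their
boundary. Otherwise we split between the two children of the lowest common
ancestor of $a$ and $b$, which a most significant bit computation finds in
constant time~\cite{fw}.

For a piece $J=[p;q]$ of a node $v$, we ask the index for $v$. For each
returned position $i$ we test whether $h(x_i)\in h(J)$. As $J$ lies in one
block, this is the test $(h(x_i)-h(p))\bmod r\le q-p$. We answer
\emph{non-empty} if any test succeeds. The query takes constant time.

If $J$ meets $S$ then, being a prefix or suffix of $v$, it contains a point
that is extreme in $v$, and the test for that point succeeds. If $I$ misses
$S$, then each tested $x_i$ lies outside $J$ and was selected independently of
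$g$, so its test succeeds with probability at most $|J|/r$. Summing over the
tests for both pieces bounds the false positive rate by $K\ell/r\le\eps\ell/L$.
Theorem~\ref{thm:upper} therefore follows from Lemma~\ref{lem:index}.

\subsection{Finding the Extreme Points}
\label{sec:index}
We use minimal perfect hashing~\cite{ht}: for any set of $N$ keys from $[V]$
there is a bijection from the set to $[N]$ that can be stored in
$O(N+\lg\lg V)$ bits and evaluated in constant time. We may assume that on any
other input it returns some value in $[N]$, by cutting off the evaluation at
its time bound and returning $0$ on failure. Our keys are nodes, possibly with
one extra bit, so $V=O(U)$.

\paragraph{Ordering the Points.}
Each $x\in S$ is extreme in the leaf $\{x\}$. Let $\home(x)$ be the highest
node in which $x$ is extreme, and let $d(x)$ be its depth. Then $x$ is extreme
in every node on the path from $\home(x)$ down to $\{x\}$. Give $x$ the key
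$(\home(x),0)$ if it is the smallest point of its home, and $(\home(x),1)$
otherwise. These $n$ keys are distinct. We store a minimal perfect hash
function $f$ for them, and the \emph{position} of $x$ is the value of $f$ on
its key.

If $x$ is extreme in $v$, then $\home(x)$ is $v$ or an ancestor of $v$. So all
that a query has to learn is the number $d(x)$. Storing it at every node on the
path of $x$ would cost too much, and we store it at only a few of them.

\paragraph{Storing the Depths.}
Fix an integer $c>1/\delta$, let $B=\lceil(k+1)^{1/c}\rceil$, and write depths
as $c$-digit numbers in base $B$. Let $t_j=B^j\lfloor t/B^j\rfloor$ be $t$ with
its last $j$ digits set to zero. For a depth $d$, define
\[
D(d)=\{\,d_{j+1}+\alpha B^j\;:\;0\le j<c,\ 0\le\alpha<B\,\},
\]
a set of at most $cB$ numbers.

\begin{lemma}
\label{lem:round}
If $d\le t\le k$, there is a $j<c$ such that $d\le t_j\le t$ and
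$t_j\in D(d)$.
\end{lemma}
\begin{proof}
If $t=d$, take $j=0$. Otherwise let $j$ be the most significant digit position
in which $t$ and $d$ differ. There $t$ has the larger digit, so $t_j>d$. In
both cases $t_{j+1}=d_{j+1}$, and hence $t_j\in D(d)$.
\end{proof}

For every $x\in S$, \emph{mark} the nodes that contain $x$ and have depth in
$D(d(x))$. At most $cBn$ nodes are marked. For each marked node $u$ we store
the two depths $d(\min(S\cap u))$ and $d(\max(S\cap u))$, in a table addressed
by a second minimal perfect hash function. The table and the two functions take
$O(cBn\lg(k+1)+\lg U)=O(nk^\delta+\lg U)$ bits.

\paragraph{Query Algorithm.}
Let $v$ be a node of depth $t$, which we count among its own ancestors. For
$j=0,\dots,c-1$, look up the ancestor of $v$ at depth $t_j$ in the table. For
each of the two values $d$ read, if $d\le t$, take the ancestor $z$ of $v$ at
depth $d$ and return $f(z,0)$ and $f(z,1)$. This takes constant time and
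returns at most $K=4c$ positions. Looking up an unmarked node yields arbitrary
values, which can only add superfluous positions.

Suppose $x$ is extreme in $v$, so that $d(x)\le t$. By Lemma~\ref{lem:round},
one of the nodes $u$ that we look up has depth in $D(d(x))$ and lies on the
path from $\home(x)$ to $v$. Then $u$ is marked and $x$ is extreme in $u$, so
we read the value $d(x)$. For this value $z=\home(x)$, and the position of $x$
is returned. This proves Lemma~\ref{lem:index}, and with it
Theorem~\ref{thm:upper}. \qed

\end{document}
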